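\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\ev}{{\bf 1}_{\rm ev}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\sech}{\,{\rm sech}\,}
\newcommand{\proof}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{MULTIPLE NUCLEAR SPIN COFLIPS IN THE TUNNELING OF A SMALL MAGNETIC PARTICLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tunnel splitting of a large biaxial spin $S$ coupled to nuclear spins is found, with error bounds, for any fixed number $p$ of nuclear coflips. It is a Hermite polynomial in the one-coflip amplitude. It follows the geometric law of instanton theory when $S\omega_n/\omega_e$ is large, where $\omega_n$ and $\omega_e$ are the nuclear and electronic precession frequencies. When this ratio is small it scales as $\omega_n^{\lceil|p|/2\rceil}$, and in between it can vanish exactly. For large $S\omega_n/\omega_e$ the splitting is also obtained to all orders in $\omega_n/\omega_e$. The results are compared with published numerical values.
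\end{abstract}

\section{Motivation for this Work}

The moment of a small magnetic particle can tunnel resonantly only between states of equal energy. The hyperfine field reverses with the moment, so a particle with nuclear polarization $p$ must turn over $|p|$ units of nuclear spin as it tunnels. The tunneling resonance therefore breaks up into many lines~\cite{ag93,ag99}. Their frequencies are the basic input to any theory of coherence in such a particle.

The accepted picture comes from instantons~\cite{ag93,ps}. Each nucleus responds separately to the passing instanton and flips with an amplitude of order $\omega_n/\omega_e$, so that the splittings decrease geometrically with $|p|$. The central spin Hamiltonian of Tupitsyn, Prokof'ev, and Stamp~\cite{tps} has the same structure. Its tunneling term is the cosine of an expression linear in the nuclear spins, calculated to first order in $\omega_n/\omega_e$, and internuclear couplings are added afterwards as separate weak terms. Garanin, Chudnovsky, and Schilling~\cite{gcs} treated a different limit, in which there is no transverse anisotropy and the hyperfine coupling alone causes the tunneling.

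The closest work to the present one is that of Garg~\cite{ag99}, who tested the geometric law with the discrete WKB method~\cite{braun}. He obtained the one-coflip splittings. For two coflips, a four-level truncation gave a coefficient 2 where instantons suggest $\pi^2/4$, and he left open which is right. His numerical splittings were 0.56 and 1.11 times the instanton values. Beyond two coflips he derived the dependence on the total nuclear spin, but had only numerical values for the amplitudes. Those values exceed the geometric law by factors of up to 36.

In this article I calculate the splittings for every $p$ and prove bounds on the errors. The coefficient is $\pi^2/4$, but the geometric law is incomplete. While the moment rests in a well, virtual excitations of its precession flip the nuclei in pairs. This interaction is of the Suhl--Nakamura type~\cite{sn}, and second-order terms of the same form are known in other magnets~\cite{ce}. Taran, Bonet, and Wernsdorfer~\cite{tbw} showed numerically that a rhombic quadrupole term opens two-flip resonances in TbPc$_2$. The new point here is that the induced pair flips interfere with the instanton coflips according to a closed formula. They dominate when $S\omega_n\ll\omega_e$.

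Section 2 describes the model and states the results. Section 3 puts the discrete WKB method in a form that gives error bounds. The nuclear spins are followed from the well to the middle of the barrier in Sec.~4. The splittings are obtained in Sec.~5 and compared there with Garg's tables. Section 6 is a summary.

\section{The Physical Problem and the Results}

\subsection{Physical System}

We use the model of Ref.~\cite{ag99},
\begin{equation}
{\cal H}=\frac1S\left(-k_1S_z^2+k_2S_x^2-\omega_n\,{\bf S}\cdot{\bf I}\right),\qquad k_1,k_2>0,
\label{ham}
\end{equation}
where ${\bf I}$ is the total spin of a set of equally coupled nuclei. We take $\frac12\le I\le S$, which allows as many as $2S$ nuclei of spin $\frac12$. We also take $S+I$ to be an integer, since otherwise all levels are Kramers doublets. The coupling $\omega_n$ may have either sign. Define
\begin{equation}
\omega_e=2\sqrt{k_1(k_1+k_2)},\qquad \eps=\frac{\omega_n}{\omega_e},\qquad \theta=\frac14\ln\frac{k_1+k_2}{k_1},
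\end{equation}
and write $c=\cosh\theta$, $s=\sinh\theta$, $t=\tanh\theta$. Then $k_2=2sc\,\omega_e$ and $2k_1+k_2=(c^2+s^2)\omega_e$. For all $S$ we set
\begin{equation}
\Delta_0=4\omega_e(S/\pi)^{1/2}\,t^S/c .
\end{equation}
For integer $S$ this is the asymptotic splitting without nuclei~\cite{es,ag99}.

The reflection $R|m,\mu\rangle=|-m,-\mu\rangle$ commutes with ${\cal H}$, where $m$ and $\mu$ are the eigenvalues of $S_z$ and $I_z$. In each sector $R=\pm1$, label the lowest $2I+1$ levels by $p=2I,2I-2,\ldots,-2I$. The labels run in order of increasing energy if $\omega_n>0$, and of decreasing energy if $\omega_n<0$. Thus $p>0$ means that the nuclei point along ${\bf S}$. Calling these levels $E^\pm_p$, we want
\[
\Delta(I,p)=|E_p^+-E_p^-| .
\]

\subsection{What to Expect; Preliminary Arguments}

The one-coflip amplitudes of Ref.~\cite{ag99} are
\begin{equation}
\eta_\pm=\tfrac12\pi\eps\,t^{\pm1/2}.
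\end{equation}
Throughout, $q=|p|$, and the sign $\pm$ in such formulas is that of $p$ (either sign will do for $p=0$). The geometric law reads $\Delta(I,p)=\binom{I+q/2}{q}|\eta_\pm|^q\Delta_0$.

Now consider second-order perturbation theory inside one well. It produces a term $I_+^2+I_-^2$ with a coefficient of order $\omega_n^2/S\omega_e$. This is very small, but the states it connects are only $2\omega_n$ apart. The admixture is therefore of {\em first} order in $\omega_n$, and it opens a second way to flip two nuclei. Its amplitude will turn out to be
\begin{equation}
v=\eps\,sc/S .
\end{equation}
The four-level truncation of Ref.~\cite{ag99} omits this route. Summing over all ways of dividing $q$ flips into singles and pairs suggests the polynomial
\begin{equation}
\Phi_q(\eta,v)=\sum_{0\le j\le q/2}\frac{q!}{j!\,(q-2j)!}\,\eta^{q-2j}\Big(\frac v2\Big)^j .
\end{equation}
Note that $\Phi_q(x,-1)$ is the Hermite polynomial ${\rm He}_q(x)$. This argument is only a guide, and the proof does not use it.

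\subsection{Statement of Results}

Let $P_n^{(q,0)}$ be the Jacobi polynomial, and put
\begin{equation}
A_\pm=\frac\eps2\,t^{\pm1/2}\left[\frac{\Gamma(\frac12\pm\frac\eps2)}{\Gamma(1\pm\frac\eps2)}\right]^2 .
\end{equation}

\begin{theorem}
There are positive constants $\kappa_0$, $S_0$, and $C$, depending only on $k_2/k_1$ and $q$, such that the following statements hold whenever $S\ge S_0$, $\frac12\le I\le S$, and
\begin{equation}
t^{S/(4q+4)}\le|\eps|\le\kappa_0/I .
\label{range}
\end{equation}
{\rm (a)} The splitting is
\begin{gather}
\Delta(I,p)=\Delta_0\binom{I+q/2}{q}\,\big|\Phi_q(\eta_\pm,\pm v)+{\cal R}_a\big| ,\label{herm}\\
|{\cal R}_a|\le C\big(|\eps|I+S^{-1/3}\big)\,|\eps|^{\lceil q/2\rceil}\big(|\eps|+S^{-1}\big)^{\lfloor q/2\rfloor}.\notag
\end{gather}
{\rm (b)} If $S|\eps|\ge1$, then
\begin{gather}
\Delta(I,p)=\Delta_0\,|A_\pm|^q\,P^{(q,0)}_{I-q/2}\Big(1+2\tan^2\frac{\pi\eps}2\Big)\,(1+{\cal R}_b),\label{jac}\\
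|{\cal R}_b|\le C\big(S^{-1/3}+(S|\eps|)^{-1}\big).\notag
\end{gather}
For $q\le1$ the condition $S|\eps|\ge1$ is not needed, and $(S|\eps|)^{-1}$ may be replaced by $|\eps|I^2/S$.
\end{theorem}

The limits in Eq.~(\ref{range}) are quantitative forms of the usual assumptions $\Delta_0\ll|\omega_n|$ and $I|\omega_n|\ll\omega_e$. The bound on ${\cal R}_a$ is, up to a constant, the small factor $|\eps|I+S^{-1/3}$ times the largest term of $\Phi_q$. For two coflips, part (a) gives
\begin{equation}
\Delta(1,\pm2)\simeq\Delta_0\left|\frac{\pi^2}4\eps^2t^{\pm1}\pm\frac{\eps\,sc}S\right| .
\label{two}
\end{equation}
When $\eps p<0$ the two mechanisms compete, and they can cancel exactly.

\begin{corollary}
Fix $I$ and $p$ with $q\ge2$, and let $x$ be a positive zero of ${\rm He}_q$. For all large $S$ there is a value of $\eps$ at which $\Delta(I,p)=0$, with
\begin{equation}
S\eps=\begin{cases}(2xs/\pi)^2+o(1),&p<0,\\ -(2xc/\pi)^2+o(1),&p>0.\end{cases}
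\label{zeros}
\end{equation}
\end{corollary}

There are thus at least $\lfloor q/2\rfloor$ level crossings. Unlike the familiar quenching of spin tunneling~\cite{quench}, they occur in zero applied field.

\section{A Discrete WKB Method with Error Bounds}

\subsection{Removing the WKB Factor}

From now on $\omega_e=1$, $M=2S$, and $\kappa=\eps I$. Constants $C$ and symbols $O(\cdot)$ are uniform in $S$, $I$, and $\eps$, and $S$ is taken large. Norms of nuclear matrices are operator norms, so $\|\eps I_z\|,\|\eps I_\pm\|\le2|\kappa|$.

Label the electronic states by $n=S+m$, and put $a=S_-/\sqrt M$. Then $a|n\rangle=\alpha_n|n-1\rangle$ with $\alpha_n^2=n(M+1-n)/M$. Up to an additive constant, Eq.~(\ref{ham}) becomes
\begin{align}
H&=H_0+\eps(1-n/S)I_z-\eps M^{-1/2}(a^\dagger I_-+aI_+),\\
H_0&=\tfrac12(c^2+s^2)(a^\dagger a+aa^\dagger)+sc\,(a^2+a^{\dagger2})-\tfrac12 .
\end{align}

We first study the well at $n=0$, using only the sites $n\le L=\lfloor3S/2\rfloor$. Write the wavefunction as $g_nu_n$, where $g_n=i^n\gamma_n$, $\gamma_n>0$, and
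\begin{equation}
\gamma_n^2=\frac{t^n}{c\sqrt\pi}\,\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2+1)}\,\frac{G(M-n)}{G(M)},\qquad G(x)=\frac{\Gamma(\frac x2)}{x\,\Gamma(\frac{x+1}2)} .
\end{equation}
This choice gives
\[
\frac{\gamma_{n+2}}{\gamma_n}=t\,\frac{\alpha_{n+1}}{\alpha_{n+2}}\,\frac{M-n-1}{M-n-2}.
\]
Substitution then shows that $g^{-1}H_0g=\cL+e_n$, where
\begin{gather}
(\cL u)_n=d_n(u_n-u_{n-2})-r_n(u_{n+2}-u_n),\qquad u_{-1}=u_{-2}=0,\\
d_n=c^2\,\frac{n(M-n)}M,\qquad r_n=s^2\alpha_{n+1}^2\,\frac{M-n-1}{M-n-2},\qquad e_n=-\frac{s^2}M\,\frac{M+n}{M-n-2}.\notag
\end{gather}
For $n\le L$ we have $d_n\ge n/4$, $e_n=O(1/S)$, and $\gamma_n^2r_n=\gamma_{n+2}^2d_{n+2}$.

Stirling's formula gives
\begin{equation}
\gamma_n^2=\frac{t^n}c\sqrt{\frac2{\pi(n+1)}}\Big(1-\frac nM\Big)^{-3/2}\Big[1+O\Big(\frac1{n+1}\Big)\Big],
\label{stir}
\end{equation}
with the bracket bounded away from zero. Hence, for $n\le k\le L$,
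\begin{equation}
\frac{\gamma_k^2}{\gamma_n^2}\le Ct^{k-n},\qquad \frac{\gamma_k^2}{\gamma_n^2}=t^{k-n}\Big[1+O\Big(\frac{k-n}{n+1}\Big)\Big].
\label{ratio}
\end{equation}
On even sites, $g_n$ equals the ground state of the oscillator obtained by setting $\alpha_n=\sqrt n$, up to a factor $1+O(n/S)$. In particular $\sum_{n\,\rm even}\gamma_n^2=1+O(1/S)$.

Define the one-well Hamiltonian $H^w$ by restricting $H$ to $n\le L$ and subtracting $r_n$ from the diagonal at $n=L-1,L$. It is real and symmetric for real $\eps$. From here on $\cL$ denotes the corresponding operator, in which $r_{L-1}$ and $r_L$ are replaced by zero. Then
\begin{gather}
g^{-1}H^wg=\cL+\eps I_z+\cW,\\
(\cW u)_n=\Big(e_n-\eps\frac nSI_z\Big)u_n-\eps\big(\beta_n^-I_-u_{n-1}+\beta_n^+I_+u_{n+1}\big),\notag
\end{gather}
with $u_{L+1}=0$. Here $\beta_n^-=\alpha_ng_{n-1}/(g_n\sqrt M)$ and $\beta_n^+=\alpha_{n+1}g_{n+1}/(g_n\sqrt M)$. By Eq.~(\ref{stir}),
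\begin{equation}
\beta_n^\pm=\pm it^{\pm1/2}\sigma_n+O\big([(n+1)S]^{-1/2}\big),\qquad \sigma_n=\frac{\sqrt{n(M-n)}}M .
\label{beta}
\end{equation}

\subsection{Inverting the Hopping Operator}

Let $\ev$ be the sequence equal to 1 on even sites and 0 on odd sites, so that $\cL\ev=0$. For a sequence of matrices $f_n$, let $\avg f$ be its average over the even sites with weights proportional to $\gamma_n^2$. Put $\|f\|_\nu=\max_n\|f_n\|/(n+1)^\nu$.

\begin{lemma}
The equations $\cL w=f-\avg f\ev$ and $\avg w=0$ have a unique solution $w=\cG f$. For each $\nu>0$,
\[
\|w\|_\nu\le C_\nu\|f\|_\nu,\qquad \|w_n-w_{n-2}\|\le C_\nu(n+1)^{\nu-1}\|f\|_\nu .
\]
\end{lemma}

\proof Put $J_n=\gamma_n^2d_n(w_n-w_{n-2})$, with $J_0=J_{L+1}=J_{L+2}=0$. Then $\gamma_n^2(\cL w)_n=J_n-J_{n+2}$. It follows that $\avg{\cL w}=0$, and that
\begin{equation}
w_n-w_{n-2}=\frac1{d_n}\sum_{j\ge0}\frac{\gamma_{n+2j}^2}{\gamma_n^2}(\cL w)_{n+2j},\qquad n\ge1,
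\label{flux}
\end{equation}
where the sum stops at the last site. This determines $w$ up to a multiple of $\ev$, which is fixed by $\avg w=0$. Equations (\ref{ratio}) and (\ref{flux}) give the bound on the differences, and summing the differences gives the bound on $w$.\qed

The operator $\cL$ is symmetric and nonnegative for the weights $\gamma_n^2$, and its zero eigenvalue is simple. An eigenvector with eigenvalue $\lambda\ne0$ obeys $w=\lambda\cG w$. Therefore all other eigenvalues exceed a constant $\omega_*>0$ independent of $S$.

This lets us count the low levels of the full problem by a standard localization~\cite{hs}. Let $\phi_n$ rise linearly from 0 to $\pi/2$ as $n$ goes from $3S/4$ to $5S/4$, and be constant elsewhere. The matrix
\[
H_0-\cos\phi\,H_0\cos\phi-\sin\phi\,H_0\sin\phi
\]
has elements $(H_0)_{nn'}[1-\cos(\phi_n-\phi_{n'})]=O(1/S)$ on two diagonals and none elsewhere. Each of the two localized terms involves only a one-well operator. Hence $H_0\ge\omega_*-C/S$ on a subspace of codimension two. The hyperfine term has norm $O(\kappa)$. So for small $\kappa$,
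\begin{equation}
\mbox{$H$ has at most $2(2I+1)$ eigenvalues below $\omega_*/2$.}
\label{count}
\end{equation}

\section{Inclusion of Nuclear Spins}

\subsection{The States in One Well}

We treat all $2I+1$ low states together, in the manner of Bloch~\cite{bloch}. That is, we seek nuclear matrices $u_n$ and ${\sf h}$ such that $\Psi_n=g_nu_n$ obeys
\begin{equation}
H^w\Psi=\Psi{\sf h},\qquad u=\ev+w,\qquad\avg w=0 .
\label{bloch}
\end{equation}
We allow $\eps$ to be complex. Say that a matrix element has {\em transfer} $k$ if it changes $I_z$ by $k$. Call a matrix function of $\eps$ {\em graded} if its Taylor coefficient of order $k$ is a combination of products of $k$ factors $I_z$, $I_\pm$. An element of transfer $k$ of a graded function vanishes at least to order $|k|$ at $\eps=0$. This is what will turn absolute error bounds into bounds of the right size for every $p$.

\begin{lemma}
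There is a constant $\kappa_1>0$ such that Eq.~(\ref{bloch}) has a graded solution, analytic for $|\kappa|\le\kappa_1$, with
\[
\|w_n\|\le\sqrt{\frac{n+1}S},\qquad\|w_n-w_{n-2}\|\le\frac C{\sqrt{(n+1)S}},\qquad\|{\sf h}-\eps I_z\|\le\frac CS .
\]
The matrix $u_n$ contains only transfers with the parity of $n$, and ${\sf h}$ contains only even transfers. For real $\eps$, both $\Psi$ and ${\sf h}$ are real.
\end{lemma}

\proof Equation (\ref{bloch}) is equivalent to
\begin{equation}
{\sf h}=\eps I_z+\avg{\cW u},\qquad w=\cG\big(\eps[w,I_z]+w\avg{\cW u}-\cW u\big).
\label{fix}
\end{equation}
On the ball $\|w\|_{1/2}\le S^{-1/2}$ the matrices $u_n$ are bounded. The coefficients of $\cW$ at site $n$ are bounded by $C(\kappa_1+S^{-1/2})\sqrt{(n+1)/S}$. By Lemma 1, the map in Eq.~(\ref{fix}) therefore has norm at most $C(\kappa_1+S^{-1/2})S^{-1/2}$ on the ball, and Lipschitz constant at most $C(\kappa_1+S^{-1/2})$. For small $\kappa_1$ and large $S$ it is a contraction of the ball.

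The iterates starting from $w=0$ are polynomials in $\eps$ and converge uniformly. Each is graded and has the stated parity and reality, so the limit has these properties too. The bound on the differences comes from Lemma 1. Finally, on an even site the terms $\beta^\pm_n$ act only on $w_{n\pm1}$. So $(\cW u)_n=O((n+1)/S)$ there, and $\avg{\cW u}=O(1/S)$.\qed

By grading, parity, and Cauchy's estimates,
\begin{equation}
{\sf h}=E_0+\eps h_1I_z+\sum_{k\ge2}\kappa^k{\sf h}_k,\qquad\|{\sf h}_k\|\le\frac C{S\kappa_1^k},
\label{hser}
\end{equation}
where $E_0=O(1/S)$ and $h_1=1+O(1/S)$ are numbers.

\subsection{Pair Flips}

We need sharper information on the largest transfers at each order.

\begin{lemma}
For $2\le k\le q$, the part of $\kappa^k{\sf h}_k$ with transfer $\pm k$ is $E_kM^{-k/2}(\eps I_\pm)^k$, where $E_k=O(1)$ and $E_2=sc+O(1/S)$.
\end{lemma}

\proof The only product of $k$ factors with transfer $k$ is $I_+^k$. Keeping only such terms in Eq.~(\ref{bloch}) gives the perturbation series $\sum_kE_kx^k$ for the eigenvalue of the scalar operator $H_0^w-xa$, with $x$ standing for $\eps I_+/\sqrt M$. Transfer $-k$ gives the transposed operator, which has the same eigenvalue.

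Write the eigenvector as $g\sum_kx^ky^{(k)}$, with $\avg{y^{(k)}}=\delta_{k0}$. For $k\ge1$,
\[
\cL y^{(k)}=(E_0-e)y^{(k)}+g^{-1}ag\,y^{(k-1)}+\sum_{j=1}^kE_j\,y^{(k-j)} .
\]
The operator $g^{-1}ag$ is bounded from the norm $\|\cdot\|_\nu$ to the norm $\|\cdot\|_{\nu+1/2}$, and $E_0-e=O(1/S)$. Average the equation to find $E_k$, and apply Lemma 1 to find $y^{(k)}$. By induction on $k$,
\[
|E_k|+\|y^{(k)}\|_{(k+1)/2}\le C+CS^{-1}\|y^{(k)}\|_{(k+1)/2}.
\]
Both quantities on the left are therefore bounded for large $S$.

Next, $E_2=-(a^\dagger\psi_0)^T(H_0^w-E_0)^{-1}a\psi_0$, where $\psi_0$ is $gy^{(0)}$ normalized. The resolvent acts on odd sites, where it is bounded. Equation (\ref{fix}) at $\eps=0$ gives $\|y^{(0)}-\ev\|_{1/2}=O(1/S)$. So $\psi_0$ equals the oscillator ground state up to a relative error $O((n+1)/S)$ at site $n$.

The oscillator is diagonalized by $a=cb-sb^\dagger$. Let $\psi_1$ be its first excited state, restricted to $n\le L$. These vectors decay exponentially, and $\alpha_n=\sqrt n\,[1+O(n/S)]$. Hence the relations
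\[
a\psi_0=-s\psi_1,\qquad a^\dagger\psi_0=c\psi_1,\qquad(H_0^w-E_0)\psi_1=\psi_1
\]
hold up to $O(1/S)$ in Hilbert space norm. This gives $E_2=sc+O(1/S)$.\qed

\subsection{Transport Through the Barrier}

Introduce the instanton time $\tau_n=\frac12\ln[n/(M-n)]$, in terms of which $n/S=1+\tanh\tau_n$ and $\sigma_n=\frac12\sech\tau_n$. Define
\begin{equation}
\cF(\tau)U=\eps[U,I_z]+\eps\Big[(1+\tanh\tau)I_z+\frac i2\sech\tau\,\big(t^{1/2}I_+-t^{-1/2}I_-\big)\Big]U .
\end{equation}
We have $\|\cF\|\le C|\kappa|$ and $\cF(\tau)1=O(\kappa e^\tau)$. So for small $\kappa_1$ the map $U\mapsto1+\int_{-\infty}^\tau\cF U$ is a contraction in the distance $\sup_{\tau\le1}e^{-\tau}\|U_1-U_2\|$. Its fixed point $U(\tau)$ is graded, analytic in $\eps$, and solves $U'=\cF U$. Moreover $U-1$, $U'$, and $U''$ are all $O(e^\tau)$.

\begin{lemma}
If $\kappa_1$ is small enough, $|\kappa|\le\kappa_1$, and $|n-S|\le4$, then $u_n$ differs by $O(S^{-1/3})$ from the part of $U(0)$ whose transfers have the parity of $n$.
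\end{lemma}

\proof Put $\zeta_n=(nS)^{-1/2}$, and let
\[
f=\cL u=\eps[u,I_z]+u\avg{\cW u}-\cW u .
\]
For $2\le n<L$, Lemma 2 and Eq.~(\ref{beta}) give
\[
f_n=\eps[u_n,I_z]+\eps\frac nSI_zu_n+i\eps\sigma_n\big(t^{1/2}I_+-t^{-1/2}I_-\big)u_{n-1}+O(\zeta_n).
\]
Hence $f_{n+2j}=f_n+O(j\zeta_n)$ for $n+2j<L$. Also $f_n=O(\sqrt{n/S})$ for $2\le n\le L$.

Insert these estimates and Eq.~(\ref{ratio}) in Eq.~(\ref{flux}). For $n\le S+4$ the sites near $L$ have exponentially small weight. Since $\sum_jt^{2j}=c^2$, we obtain
\[
u_n-u_{n-2}=\frac M{n(M-n)}f_n+O(\zeta_n/n).
\]
Add this to the same equation at $n-1$. For $4\le n\le S+4$, the sum $Z_n=u_n+u_{n-1}$ then obeys
\[
Z_n=Z_{n-2}+\frac M{n(M-n)}\cF(\tau_n)Z_{n-2}+O(\zeta_n/n).
\]
By Taylor's theorem $U(\tau_n)$ obeys the same relation, because $\tau_n-\tau_{n-2}=M/[n(M-n)]+O(n^{-2})$ and $e^{\tau_n}=O(n\zeta_n)$. So $D_n=\|Z_n-U(\tau_n)\|$ satisfies
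\[
D_n\le(1+C\kappa_1/n)D_{n-2}+Cn^{-3/2}S^{-1/2},\qquad D_2,D_3=O(S^{-1/2}).
\]
It follows that $D_n\le C'S^{-1/2}n^{C\kappa_1}$, which is $O(S^{-1/3})$ for small $\kappa_1$.

The even and odd transfers of $Z_n$ are separated by adding or subtracting its conjugate under $e^{i\pi I_z}$ and halving. This does not increase norms. Finally, $\tau_n=O(1/S)$ for $|n-S|\le4$.\qed

\subsection{Solution of the Transport Equation}

Let $R_I|\mu\rangle=|-\mu\rangle$, and put $X^\sharp=R_IX^TR_I$. This operation reverses products, with $I_\pm^\sharp=I_\pm$ and $I_z^\sharp=-I_z$. The matrix that will enter the splitting is
\[
\Omega=U(0)^\sharp\,U(0).
\]
It is graded and uniformly bounded for $|\kappa|\le\kappa_1$.

Substitute $U=(2\cosh\tau)^{\eps I_z}X\,e^{\eps\tau I_z}$. Then $X=1+O(e^{(1-2|\kappa|)\tau})$ as $\tau\to-\infty$, and
\begin{equation}
X'=i\eps\Big[t^{1/2}(2\cosh\tau)^{-1-\eps}I_+-t^{-1/2}(2\cosh\tau)^{-1+\eps}I_-\Big]X .
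\label{X}
\end{equation}
The generator is even in $\tau$ and invariant under $\sharp$. So $X(0)^\sharp$ is the propagator from 0 to $+\infty$, and $\Omega=X(0)^\sharp X(0)=X(+\infty)$.

We need two consequences. First, $\int d\tau/(2\cosh\tau)=\pi/2$, so the Dyson series and Cauchy's estimates give, for $0\le k\le q$,
\begin{equation}
\Omega_{\mu\pm k,\mu}=\frac{(\pm i\eta_\pm)^k}{k!}\,(I_\pm^k)_{\mu\pm k,\mu}+O(|\kappa|^{k+1}).
\label{lead}
\end{equation}

Second, Eq.~(\ref{X}) can be solved exactly. For spin $\frac12$ it is an imaginary-time version of the sech--tanh problems of Rosen and Zener and of Demkov and Kunike~\cite{rz}, and we use their substitution $z=\frac12(1+\tanh\tau)$. The two components $x_\pm$ of a column of $X$ obey
\begin{gather*}
x_-=\frac2{i\eps t^{1/2}}\,[z(1-z)]^{(1-\eps)/2}\,\frac{dx_+}{dz},\\
z(1-z)\frac{d^2x_+}{dz^2}+\frac{1-\eps}2(1-2z)\frac{dx_+}{dz}-\frac{\eps^2}4x_+=0 .
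\end{gather*}
The solution starting from $(1,0)$ is $x_+={}_2F_1(-\frac\eps2,-\frac\eps2;\frac{1-\eps}2;z)$. Gauss's formulas for the behavior at $z=1$ give $x_+=\sec(\pi\eps/2)$ and $x_-=-iA_-$ there. The other column follows on replacing $\eps$ by $-\eps$ and $t$ by $1/t$. Thus
\begin{equation}
\Omega_{I=1/2}=\begin{pmatrix}\sec\frac{\pi\eps}2&iA_+\\-iA_-&\sec\frac{\pi\eps}2\end{pmatrix},\qquad A_+A_-=\tan^2\frac{\pi\eps}2 .
\end{equation}

For general $I$, the matrix $\Omega$ is the symmetric product of $2I$ copies of this one. To go from $\mu=-p/2$ to $\mu=p/2$, one flips $q+k$ spins one way and $k$ spins the other way. Therefore
\begin{align}
\Omega_{p/2,-p/2}&=(\pm iA_\pm)^q\sum_k\binom{I+q/2}{q+k}\binom{I-q/2}k\tan^{2k}\!\frac{\pi\eps}2\;\sec^{2I-q-2k}\!\frac{\pi\eps}2\notag\\
&=(\pm iA_\pm)^q\,P^{(q,0)}_{I-q/2}\Big(1+2\tan^2\frac{\pi\eps}2\Big).
\label{Om}
\end{align}

\section{The Tunnel Splittings}

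\subsection{Nuclear Eigenstates in a Well}

Now let $\eps$ be real and satisfy Eq.~(\ref{range}). Put
\[
\delta=|\kappa|I/S\le|\kappa|,\qquad\rho^2=\kappa^2+\delta=I^2|\eps|\,(|\eps|+S^{-1}).
\]
By Eq.~(\ref{hser}), ${\sf h}=E_0+\eps(h_1I_z+{\sf K})$ with $\|{\sf K}\|\le C\delta$. The elements of ${\sf K}$ with transfer $l\ne0$ vanish for odd $l$, and are at most $C\delta(|\kappa|/\kappa_1)^{|l|-2}$ for even $l$.

For small $\kappa_0$, the matrix ${\sf h}$ thus has one simple eigenvalue $\cE_\mu=E_0+\eps[h_1\mu+O(\delta)]$ for each $\mu$. It is real, being also an eigenvalue of $H^w$. Its real eigenvector $\xi$ has components $\xi_{\mu+k}$ with even $k$ only. For $k\ne0$ they obey
\begin{equation}
[h_1k+O(\delta)]\,\xi_{\mu+k}=-\sum_{l\ne0}{\sf K}_{\mu+k,\mu+k-l}\,\xi_{\mu+k-l}.
\label{eig}
\end{equation}

Take a constant $\Lambda\ge2/\kappa_1$, and make $\kappa_0$ so small that $\Lambda\rho\le\frac12$. Let $\Xi$ be the maximum over all $k$ of $|\xi_{\mu+k}|/(\Lambda\rho)^{|k|}$. By Eq.~(\ref{eig}), this ratio is at most $C\delta\,\Xi/(\Lambda\rho)^2$ for each $k\ne0$, with $C$ independent of $\Lambda$. If $\Lambda^2>C$, the maximum must be attained at $k=0$. We may then normalize by $\xi_\mu=1$, and we obtain
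\begin{equation}
|\xi_{\mu+k}|\le\frac\delta{\rho^2}(\Lambda\rho)^{|k|}\qquad(k\ne0).
\label{xib}
\end{equation}

To find the leading behavior, take $k=\pm2j$ with $0<2j\le q$ in Eq.~(\ref{eig}). By Eq.~(\ref{xib}), the terms in which $l$ has the wrong sign or $|l|>2j$ add up to $O(\rho^{2j+2})$. Note that $\rho^2\le2|\kappa|$. By Lemma 3 and Eq.~(\ref{hser}), the elements with $4\le|l|\le2j$ are $O\big(\delta|\kappa|^{|l|-2}(|\kappa|+S^{-1})\big)$. Those with $l=\pm2$ equal the elements of $\frac12vI_\pm^2$ up to $O\big(\delta(|\kappa|+S^{-1})\big)$. Induction on $j$ now gives
\begin{equation}
\xi_{\mu\pm2j}=\frac{(\mp v/4)^j}{j!}\,(I_\pm^{2j})_{\mu\pm2j,\mu}+O\big((|\kappa|+S^{-1})\rho^{2j}\big).
\label{xil}
\end{equation}

\subsection{Herring's Formula}

The vector $\chi=\Psi\xi$ is an eigenvector of $H^w$. Since $\avg w=0$, Lemma 2 and Eq.~(\ref{xib}) give $\|\chi\|^2=1+O(S^{-1}+\delta^2)$. Extend $\chi$ by zero to $n>L$, and use $\chi\pm R\chi$ as trial states, as is usual for double wells~\cite{hs}.

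We have $\|\chi_n\|\le Ct^{n/2}$. The residual $(H-\cE_\mu)\chi$ lives on the sites $L-1,\ldots,L+2$ and has norm $O(St^{3S/4})$. So each sector of $R$ contains an eigenvalue within $O(St^{3S/4})$ of each $\cE_\mu$. By Eq.~(\ref{range}) this distance is much less than $|\eps|$, and by Eq.~(\ref{count}) there are no other eigenvalues below $\omega_*/2$. These eigenvalues are thus the $E_p^\pm$, with $p=-2\mu$. Each is at least $|\eps|/2$ away from the rest of the spectrum in its sector.

We use the Kato--Temple inequality~\cite{kato} in the following form. Suppose that a unit vector has mean energy $\lambda$ and residual of norm $r$, and that exactly one eigenvalue lies within $d>r$ of $\lambda$. Then that eigenvalue differs from $\lambda$ by at most $r^2/d$. Here $\chi^TR\chi=O(St^S)$ and $\chi^T(H-\cE_\mu)\chi=O(St^{3S/2})$. Hence
\begin{equation}
E_p^+-E_p^-=\frac{2\chi^TR(H-\cE_\mu)\chi}{\|\chi\|^2}+O\big(S^2t^{3S/2}/|\eps|\big).
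\label{KT}
\end{equation}
By Eq.~(\ref{range}), the remainder is exponentially smaller than $\Delta_0|\eps|^q$. We omit it below.

The numerator is a current through the middle of the barrier, as in Herring's formula~\cite{herring}. Let $\Theta$ project on $n>S$. The residual of $\chi$ lies in the range of $\Theta$, and that of $R\chi$ is annihilated by $\Theta$. So $\chi^TR(H-\cE_\mu)\chi=\chi^TR[\Theta,H]\chi$. Define a graded matrix ${\sf B}$, for complex $\eps$ as well, by
\[
-\tfrac12i^M\Delta_0\,{\sf B}=\sum_{n,n'}\Psi^\sharp_{M-n'}[\Theta,H]_{n'n}\Psi_n .
\]
Equation (\ref{KT}) becomes
\begin{equation}
E_p^+-E_p^-=-i^M\Delta_0\,\Sigma/\|\chi\|^2,\qquad\Sigma=\xi^TR_I{\sf B}\xi .
\label{split}
\end{equation}

To evaluate ${\sf B}$, note from Eq.~(\ref{stir}) that $\gamma_n^2=t^{n-S}(\Delta_0/S)[1+O(1/S)]$ for $|n-S|\le4$. The hyperfine bond that crosses the middle therefore contributes $O(1/S)$ to ${\sf B}$. The two bonds of $H_0$ with $n\le S<n+2$, one even and one odd, contribute
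\[
\sum_nsc\,\alpha_{n+1}\alpha_{n+2}\big(\Psi^\sharp_{M-n-2}\Psi_n-\Psi^\sharp_{M-n}\Psi_{n+2}\big)
\]
to the sum that defines it. Here $\alpha_{n+1}\alpha_{n+2}=S/2+O(1)$. The two products of $g$'s are $-i^Mt^{-1}\Delta_0/S$ and $-i^Mt\,\Delta_0/S$, with relative errors $O(1/S)$. Also $sc(t^{-1}-t)=1$.

Lemma 4 now shows that ${\sf B}$ equals, up to $O(S^{-1/3})$, the part of $\Omega$ whose transfers have the parity of $M$. This holds on the whole disc $|\kappa|\le\kappa_1$. Both matrices are graded, so Schwarz's lemma improves the estimate element by element. For $k\equiv M\pmod2$,
\begin{equation}
|{\sf B}_{\mu+k,\mu}|\le C\Big(\frac{|\kappa|}{\kappa_1}\Big)^{|k|},\qquad|({\sf B}-\Omega)_{\mu+k,\mu}|\le\frac C{S^{1/3}}\Big(\frac{|\kappa|}{\kappa_1}\Big)^{|k|}.
\label{Bb}
\end{equation}

\subsection{Arbitrary Numbers of Coflips}

It remains to evaluate
\begin{equation}
\Sigma=\sum_{j,j'}\xi_{\mu+2j'}\,{\sf B}_{-\mu-2j',\,\mu+2j}\,\xi_{\mu+2j},\qquad\mu=-p/2 .
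\label{Sig}
\end{equation}
The element of ${\sf B}$ has transfer $k=p-2j-2j'$, which has the parity of $M$ because $S+I$ is an integer. Let $N=2|j|+2|j'|+|k|$. By Eqs.~(\ref{xib}) and (\ref{Bb}), each term is at most $C(\Lambda\rho)^N$. For odd $q$ we have $k\ne0$, and one factor of $\rho$ can be replaced by $|\kappa|$. There are $O(N^2)$ terms for each $N\ge1$.

\medskip\noindent{\em Proof of part (a).} Put $\rho_q=\rho^q$ for even $q$, and $\rho_q=|\kappa|\rho^{q-1}$ for odd $q$. We have $N=q$ if none of $j$, $j'$, $k$ has the sign opposite to $p$ (for $p=0$, if all three vanish). Otherwise $N\ge q+2$, and those terms add up to $O(\rho^2\rho_q)$.

In the terms with $N=q$, insert Eqs.~(\ref{lead}), (\ref{xil}), and (\ref{Bb}). Since $I_\pm^\sharp=I_\pm$, the three matrix elements in each term multiply to
\[
(I_\pm^q)_{p/2,-p/2}=q!\binom{I+q/2}q .
\]
The numerical factors add up to
\[
\sum_{\substack{j,j',k\ge0\\2j+2j'+k=q}}\frac{(\mp v/4)^{j+j'}(\pm i\eta_\pm)^k}{j!\,j'!\,k!}=\frac{(\pm i)^q}{q!}\,\Phi_q(\eta_\pm,\pm v).
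\]
Hence
\begin{equation}
\Sigma=(\pm i)^q\binom{I+q/2}q\Phi_q(\eta_\pm,\pm v)+O\big((|\kappa|+S^{-1/3})\rho_q\big).
\label{signed}
\end{equation}
Finally, $\rho_q=I^q|\eps|^{\lceil q/2\rceil}(|\eps|+S^{-1})^{\lfloor q/2\rfloor}$, and the binomial coefficient lies between two constant multiples of $I^q$. Equation (\ref{split}) now gives Eq.~(\ref{herm}).\qed

\noindent{\em Proof of part (b).} If $S|\eps|\ge1$, then $\rho^2\le2\kappa^2$. By Eq.~(\ref{xib}), every term of Eq.~(\ref{Sig}) except $j=j'=0$ carries an extra factor $\delta/\rho^2\le(S|\eps|)^{-1}$. Together with Eq.~(\ref{Bb}), this gives
\[
\Sigma=\Omega_{p/2,-p/2}+O\big(|\kappa|^q[S^{-1/3}+(S|\eps|)^{-1}]\big).
\]
All terms of the sum in Eq.~(\ref{Om}) are positive, and the first alone shows that $|\Omega_{p/2,-p/2}|\ge|\kappa|^q/C$. This proves Eq.~(\ref{jac}).

For $q\le1$, every element of ${\sf B}$ in Eq.~(\ref{Sig}) is $O(|\kappa|^q)$, and $\sum_{k\ne0}|\xi_{\mu+k}|=O(\delta)$. The extra terms are then $O(\delta|\kappa|^q)$, with no condition on $S|\eps|$.\qed

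\noindent{\em Proof of the corollary.} Put $\eps=y/S$. The difference $E_p^+-E_p^-$ is real and continuous in $y\neq0$. Divide it by $\Delta_0S^{-q}\binom{I+q/2}q$ and by the sign $-i^M(\pm i)^q$. By Eqs.~(\ref{split}) and (\ref{signed}), the result converges to
\[
\Phi_q\big(\tfrac12\pi y\,t^{\pm1/2},\ \pm y\,sc\big)
\]
as $S\to\infty$, uniformly on compact sets that exclude $y=0$. For $yp<0$ this limit is
\[
|y\,sc|^{q/2}\,{\rm He}_q\big(\tfrac12\pi y\,t^{\pm1/2}\,|y\,sc|^{-1/2}\big).
\]
The zeros of ${\rm He}_q$ are simple, so the limit changes sign at each of the points (\ref{zeros}). The intermediate value theorem completes the proof.\qed

\subsection{Comparison with Published Numerical Results}

Garg~\cite{ag99} diagonalized the model for $k_1=5$ and $k_2=20$, with $S=15$ for even $p$ and $S=31/2$ for odd $p$. I have done no new numerical work. The figures below come from evaluating the formulas above by hand and from his Tables 2, 4, and 5. I have not shown that $S=15$ exceeds $S_0$, so the comparison is only an illustration.

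The sign of $\omega_n$ needs a comment, since none of the formulas for the splittings in Ref.~\cite{ag99} is sensitive to it. For $I=\frac12$ and large $S$, Eq.~(\ref{jac}) gives
\[
\frac{\Delta(\frac12,1)}{t\,\Delta(\frac12,-1)}\simeq\exp\big[-4\eps\ln2+O(\eps^3)\big].
\]
The tabulated ratios are 1.0127 for $|\omega_n|=0.1$ and 1.064 for $|\omega_n|=0.5$. The formula gives 1.0125 and 1.064 if $\eps$ is negative, and the reciprocals if it is positive. I infer that the tables were computed with the hyperfine sign opposite to that in Eq.~(\ref{ham}). I therefore use $\eps=-0.02236$ for $|\omega_n|=0.5$. Nothing else is adjusted.

\begin{table}[ht]
\caption{The splitting $\Delta(q/2,p)$ divided by the geometric law $|\eta_\pm|^q\Delta_0$, for $|\omega_n|=0.5$. Instanton theory predicts 1 for every entry.}
\begin{center}
\begin{tabular}{|c|cc|cc|}
\hline
&\multicolumn{2}{c|}{$p=-q$}&\multicolumn{2}{c|}{$p=+q$}\\
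$q$&Ref.~\cite{ag99}&Eq.~(\ref{herm})&Ref.~\cite{ag99}&Eq.~(\ref{herm})\\
\hline
1&0.94&1&1.00&1\\
2&1.11&1.21&0.56&0.41\\
3&1.45&1.60&3.69&3.11\\
4&2.11&2.37&1.23&1.48\\
5&3.14&3.60&22.0&15.4\\
6&5.30&6.15&35.7&27.4\\
\hline
\end{tabular}
\end{center}
\end{table}

Table 1 shows that Eq.~(\ref{herm}) follows all twelve entries to within about 30\%, including the irregular sequence for $p>0$. The low value at $p=2$ has a simple cause. The data have $S\eps=-0.34$, which is close to the quenching point $S\eps\simeq-0.47$ of Eq.~(\ref{zeros}).

Equation (\ref{jac}) also accounts for the slow growth of the zero-coflip splitting with $I$. Relative to $I=0$, it gives 1.0025, 1.0074, and 1.0149 for $I=1$, 2, and 3. The tabulated ratios are 1.0024, 1.0071, and 1.0142.

\section{Conclusions}

The coflip spectrum is controlled by the product $S|\eps|$, and not by $\eps$ alone.

For $S|\eps|\gg1$ and $|\eps|I\ll1$, the geometric law holds for every $p$. In particular the two-coflip coefficient is $\pi^2/4$. Equation (\ref{jac}) supplies the corrections to all orders in $\eps$, and its error bound is uniform in $I$. For example, let $I\to\infty$ with $I/S\to0$ and $|\eps|I\le\kappa_0$ fixed. The sum in Eq.~(\ref{Om}) then converges term by term, and
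\[
\Delta(I,p)/\Delta_0\to t^{p/2}\,{\cal I}_q(\pi|\eps|I),
\]
where ${\cal I}_q$ is the modified Bessel function.

For $S|\eps|\ll1$, the nuclei flip in pairs while the moment rests in a well, and at most one is flipped by the instanton. The amplitude $|\Phi_q|$ reduces to $(q-1)!!\,|v|^{q/2}$ for even $q$, and to $q!!\,|\eta_\pm||v|^{(q-1)/2}$ for odd $q$. The higher lines then lie at much higher frequencies than the geometric law predicts. An effective Hamiltonian that leaves out the induced pair term misses their leading order. Between the two limits the mechanisms interfere, and for $\eps p<0$ each line with $q\ge2$ is quenched at least $\lfloor q/2\rfloor$ times.

These results have limits. The coflip number is held fixed, the hyperfine couplings are equal, and $|\eps|I$ is below a constant that I have not evaluated. The exponent $1/3$ in the error bounds was chosen to keep the proof short. Relaxation has been left out, so the results give the positions of the lines but not their widths.

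\end{document}
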